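\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\clip}{\operatorname{clip}}

\begin{document}

\title{Fully Distributed Consensus with Linear Disturbance and Noise Gains for Linear Multi-agent Systems with Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This technical note studies leader-follower consensus of identical linear agents over an unknown directed graph, under disturbances, a leader input and measurement noise of unknown size. Fully distributed protocols usually adapt a coupling weight and are made robust by leakage or a dead zone, at the price of exact consensus. We adapt a saturation level instead. The resulting protocol is designed from the agent dynamics alone and uses only the noisy relative state and a coarsely synchronized timer. On every graph with a spanning tree rooted at the leader, it gives exponential input-to-state stability, with a linear gain from all perturbations to both the errors and the control inputs. For unstable agents, the logarithm of this gain is optimal in the worst case up to a constant factor. With exact timers, the result extends to relative outputs for all stabilizable and detectable agents.
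\end{abstract}

\begin{IEEEkeywords}
Multi-agent system, consensus, adaptive control, input-to-state stability, measurement noise.
\end{IEEEkeywords}

\section{Introduction}

A consensus protocol is called fully distributed if an agent can both design and run it without knowing the network. Static protocols for general linear agents do not qualify, because their coupling weight is tuned to the Laplacian spectrum \cite{li2010}. Adaptive weights removed this dependence for undirected graphs \cite{li2013}. Li, Wen, Duan and Ren \cite{li2015} then did so for every directed graph with a spanning tree rooted at the leader. Their theorem gives asymptotic consensus when the leader has no input, there are no disturbances, and the measurements are exact.

The weights in \cite{li2015} can only increase, and persistent perturbations make them drift to infinity. Leakage prevents this under matched \cite{liduan} and unmatched \cite{lv2015} disturbances, but yields an ultimate bound that does not vanish with the disturbances. A bounded leader input can be rejected by discontinuous protocols with exact measurements \cite{lv2016}, and stochastic agents are treated in \cite{hou}. The recent dead-zone protocols of \cite{stoorvogel} bring the local disagreement below a preassigned level under bounded disturbances of unknown size. They exclude measurement noise, and their communication-free version requires matched disturbances and minimum-phase agents of relative degree one. A static protocol tuned to a known graph has none of these drawbacks: it converges exponentially, and its errors and inputs are at most proportional to the perturbations. Such linear-like behavior is known for adaptive control of a single plant with parameters in a known compact set \cite{shahab}. We are not aware of a fully distributed protocol that achieves it for unstable agents.

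In this technical note, we construct one, for the same agents and graphs as in \cite{li2015}. It needs no communication and no bound on the perturbations. It achieves any decay rate permitted by the agent dynamics, and reaches exact consensus whenever the perturbations tend to zero. If the graph has diameter at most $D$, weights at least $1/q$ and in-degrees at most $q$, its gain is at most $q^{cD}$, where $c$ does not depend on the graph. For unstable agents, no protocol can guarantee a gain below $q^D$. The price is that our protocol is periodic rather than time invariant, with timers that agree up to a known tolerance.

Section II collects two preliminary lemmas, and Section III states the problem. Section IV contains the protocol and the main theorem. Section V treats relative outputs and multiple leaders, Section VI gives examples that bound the gain from below, and Section VII concludes.

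\section{Mathematical Preliminaries}

We write $\|\cdot\|$ for the maximum norm and its induced matrix norm, and $\one$ for a vector of ones. Inequalities, $|\cdot|$, $\max$ and $\sat(x)=\max\{-1,\min\{x,1\}\}$ act entrywise.

The graph $\mathcal G$ has a leader $0$ and followers $1,\dots,N$. A weight $a_{ij}>0$ denotes an edge from $j$ to $i$, and $a_{ii}=a_{0j}=0$. The follower block $L\in\mathbf R^{N\times N}$ of the Laplacian has entries $L_{ii}=\sum_{j=0}^Na_{ij}$ and $L_{ij}=-a_{ij}$. For vectors $u_1,\dots,u_N$ we put $(Lu)_i=\sum_jL_{ij}u_j$.

{\it Assumption 1:} Every follower can be reached from node $0$ along a directed path.

For an integer $D\ge1$ and a real $q\ge2$, let $\mathbb G(D,q)$ consist of the graphs that satisfy Assumption 1 and in which all finite directed distances are at most $D$, all nonzero weights are at least $1/q$, and all $L_{ii}\le q$. Every graph satisfying Assumption 1 lies in such a class. The numbers $D$ and $q$ are used only in the analysis.

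\begin{lemma}\label{graph}
Let $\mathcal G\in\mathbb G(D,q)$ and $P=I-L/q$. Then $P\ge0$, $\|P\|\le1$, $\|L\|\le2q$ and $L^{-1}\ge0$. With $h=L^{-1}\one$,
$$
\|h\|=\|L^{-1}\|\le q^{3D},\qquad q^{-1}\sum_{l=0}^DP^l\ge q^{-6D}L^{-1}.
$$
\end{lemma}

\begin{IEEEproof}
The first three claims are immediate. Each edge between followers gives an entry of $P$ of at least $q^{-2}$, and $((I-P)\one)_i=a_{i0}/q$. Shortest paths from the leader therefore give $\one-P^D\one=\sum_{l<D}P^l(I-P)\one\ge q^{-2D}\one$. Hence $L^{-1}=q^{-1}\sum_{l\ge0}P^l$ is nonnegative, with norm at most $Dq^{2D-1}\le q^{3D}$. If $(L^{-1})_{ij}>0$, then $i$ is within distance $D$ from $j$, so the $(i,j)$ entry of $q^{-1}\sum_{l\le D}P^l$ is at least $q^{-3D}$.
\end{IEEEproof}

\begin{lemma}[Comparison]\label{comp}
Let $f_i(t,\cdot)$ be nonincreasing. If absolutely continuous $s,s'$ satisfy $\dot s_i\le f_i(t,(Ls)_i)$, $\dot s_i'\ge f_i(t,(Ls')_i)$ and $s(0)\le s'(0)$, then $s(t)\le s'(t)$ for $t\ge0$.
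\end{lemma}

\begin{IEEEproof}
If $\max_j(s_j-s_j')$ is positive and attained at $i$, then $(L(s-s'))_i\ge0$. The maximum thus has a nonpositive derivative almost everywhere that it is positive.
\end{IEEEproof}

\section{Problem Statement and Motivations}

The agents obey $\dot x_i=Ax_i+Bu_i+d_i$, $i=0,\dots,N$, with $x_i\in\mathbf R^n$, $u_i\in\mathbf R^p$ and disturbances $d_i$. With $e_i=x_i-x_0$ and $w_i=d_i-d_0-Bu_0$, the followers satisfy
\begin{equation}\label{sys}
\dot e_i=Ae_i+Bu_i+w_i,\qquad z_i=\xi_i+\eta_i,\qquad \xi_i=\sum_{j=0}^Na_{ij}(x_i-x_j)=(Le)_i .
\end{equation}
Follower $i$ measures only $z_i$, which contains the noise $\eta_i$. The perturbations $w$ and $\eta$ are arbitrary locally bounded Borel functions.

Given a rate $\mu>0$, we seek one protocol such that every graph satisfying Assumption 1 admits a constant $\gamma$ with
\begin{equation}\label{goal}
\|e(t)\|+\|u(t)\|\le\gamma R(t)\quad\text{for all }t\ge0,
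\end{equation}
where $e$ and $u$ collect the followers' errors and inputs, and
$$
R(t)=e^{-\mu t}(\|e(0)\|+b)+\sup_{0\le t'\le t}e^{-\mu(t-t')}\big(\|w(t')\|+\|\eta(t')\|\big).
$$
Here $b\ge0$ is the size of the protocol's initial data. For $w=\eta=0$, \eqref{goal} strengthens the asymptotic consensus of \cite{li2015} to an exponential bound that is linear in the initial data. In general it gives $\limsup(\|e\|+\|u\|)\le\gamma\limsup(\|w\|+\|\eta\|)$.

No law for adapting a coupling weight can achieve \eqref{goal}. Take one follower with $\dot e=e+u$ and $u(t)=-c(t,|z(t)|)z(t)$, where $c(t,\cdot)\ge0$ is nondecreasing and is determined by $z$ on $[0,t)$. This covers the protocol of \cite{li2015} and its variants with leakage or a dead zone. Suppose that \eqref{goal} holds for $a_{10}=1$ with gain $\gamma_1$. The noise can reproduce any measurement history and then jump by an arbitrarily large amount, so $c\le\gamma_1$ after every history. For $a_{10}<1/\gamma_1$, the unperturbed error then diverges. This leads us to adapt the amplitude of the input.

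\section{Distributed Adaptive Consensus Protocol Design}

The protocol runs in rounds of length $T$. We take a known bound on the disagreement between the followers' clocks as the unit of time.

{\it Assumption 2:} Follower $i$ starts round $k=0,1,\dots$ at some time $t_{ik}\in[kT,kT+1]$.

This holds automatically if all controllers are started at $t=0$ with identical timers.

Let $(A+\mu I,B)$ be stabilizable, which is true for some $\mu>0$ whenever $(A,B)$ is stabilizable. If $B=0$, then $u=0$ suffices. Otherwise we discard redundant inputs and choose $H$ with $HB=I_p$. Choose $K$ so that $A+BK+\mu I$ is Hurwitz, and then $T\ge9$ so large that
\begin{equation}\label{T}
e^{9\|A\|}\|e^{(A+BK)(T-8)}\|\le\rho,\qquad\text{where }\lambda=e^{-\mu T},\quad\rho=\lambda/6 .
\end{equation}
Define $\psi$ and $S$ to vanish for $\tau\le0$ and to satisfy
$$
\dot\psi(\tau)=2\ \text{ on }(2,3),\qquad \dot S(\tau)=Ke^{(A+BK)(\tau-6)}e^{6A}\ \text{ on }(6,T-2),
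$$
being continuous, with zero derivatives elsewhere. With $\beta=\max_{0\le t\le T+1}(\|e^{At}B\|+\|Ae^{At}B\|)$, put
$$
\varepsilon=\frac{\rho}{\beta(2+p(T+1))},\quad \Theta=2+\frac{\sup\|\dot S\|}{\varepsilon},\quad G=2+\Theta T,\quad M=\Theta G .
$$

At time $t_{ik}$, follower $i$ samples $z_i^k=z_i(t_{ik})$ and updates a scale $\sigma_i$ and an amplitude $\alpha_i$ by
\begin{equation}\label{upd}
\sigma_i^k=\rho\sigma_i^{k-1}+\varepsilon\|z_i^k\|+b_i\lambda^k,\qquad \alpha_i^k=\sigma_i^k+Mg_i^{k-1}.
\end{equation}
Here $\sigma_i^{-1}=g_i^{-1}=0$, the numbers $b_i>0$ are arbitrary, and $b=\max_ib_i$. With $\tau=t-t_{ik}$, it then applies
\begin{equation}\label{prot}
\begin{aligned}
u_i&=\alpha_i^k\sat\Big(\frac{r_i-\zeta_i}{\sigma_i^k}\Big)\ \text{ for }1\le\tau<T-1,\qquad u_i=0\ \text{ otherwise},\\
r_i&=\sigma_i^k\psi(\tau)\one+S(\tau)z_i^k,\qquad
\zeta_i=H\Big(z_i(t)-z_i^k-\int_{t_{ik}}^tAz_i\Big),
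\end{aligned}
\end{equation}
and records
\begin{equation}\label{rec}
g_i^k=\Big\|\int_{t_{ik}}^{t_{ik}+5}u_i\Big\|+\|\zeta_i(t_{ik}+5)\| .
\end{equation}
Since $\sigma_i^k>0$, the closed loop is globally Lipschitz in the state within each round, so it has a unique solution for all time.

The amplitude that follower $i$ needs is proportional to $(L^{-1}\sigma)_i$, which it cannot compute. The term $\sigma_i\psi$ is a probe. It pushes all followers in the same direction, so their contributions cannot cancel, and each follower reads the amplitude it needs from its own effort \eqref{rec}. The term $Sz_i^k$ does the steering.

From now on, $c$ denotes a constant depending only on the design data, and $\Lambda$ a quantity bounded by $q^{cD}$. Both may change from line to line. We first isolate the mechanism of the adaptation.

\begin{lemma}\label{key}
Let $\mathcal G\in\mathbb G(D,q)$, $0<\lambda<1$, $\rho=\lambda/6$, $\Theta\ge2$, $G,T\ge1$, $M=\Theta G$ and $1\le\Lambda_0\le q^{cD}$. Let $\alpha^k\ge\sigma^k\ge0$ and $\sigma^{k+1}\ge\rho\sigma^k$, and put $m^k=L^{-1}\sigma^k$ and $\nu_k=\nu\lambda^k$ with $\nu\ge0$. Suppose that for $0\le k<k^*$ and every $E\ge0$:
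\begin{itemize}
\item[(a)] $m^{k+1}\le Gm^k+\nu_k\one$;
\item[(b)] if $\Theta m^k\le\alpha^k+E\one$, then $m^{k+1}\le3\rho m^k+(\Lambda_0E+\nu_k)\one$;
\item[(c)] if $0\le v\le\alpha^k+E\one$ and $Lv\le\sigma^k$, then
$$\sigma^{k+1}+M\max\{v,Pv\}\le\alpha^{k+1}+(MTE+\nu_k)\one .$$
\end{itemize}
Then $\|m^k\|\le\Lambda(\|m^0\|+\nu)\lambda^k$ for $0\le k\le k^*$, with $\Lambda$ independent of $k^*$.
\end{lemma}

\begin{IEEEproof}
Put $E_k=(3MT)^k\nu$. We first show that the amplitudes spread through the graph. Let $\bar\sigma=\rho^D\sigma^0$ and $v^k=q^{-1}\sum_{l\le k}P^l\bar\sigma$. For $k\le D$ we have $Lv^k=(I-P^{k+1})\bar\sigma\le\bar\sigma\le\sigma^k$. Also $v^0\le\alpha^0$ and $v^{k+1}=\bar\sigma/q+Pv^k$. By (c) and induction,
$$
v^k\le\alpha^k+(E_k-\nu)\one,\qquad k\le D .
$$
Lemma \ref{graph} gives $v^D\ge(\rho/q^6)^Dm^0$, and (a) gives $m^D\le G^D(m^0+D\nu\one)$. Hence
\begin{equation}\label{ratio}
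\theta_km^k\le\alpha^k+E_k\one
\end{equation}
holds for $k=D$ with $\theta_D=(\rho/(Gq^6))^D$.

Next, the ratio $\theta_k$ grows. If \eqref{ratio} holds at $k$, apply (c) with $v=\min\{1,\theta_k\}m^k$, and use $Mm^k\ge\Theta(m^{k+1}-\nu\one)$, which follows from (a). Since $MTE_k+(1+\Theta)\nu\le E_{k+1}$, we obtain \eqref{ratio} at $k+1$ with $\theta_{k+1}=\Theta\min\{1,\theta_k\}$. Thus $\theta_k=\Theta$ for all $k\ge k_1:=D+1+\lceil\log_2(1/\theta_D)\rceil$.

Using (a) before $k_1$ and (b) afterwards, we get
$$
\|m^k\|\le G^{k_1}(\lambda/2)^{k-k_1}\|m^0\|+\Lambda_0c^k\nu,\qquad k_1\le k\le k^* .
$$
Let $k_2=k_1+1+\lceil k_1\log_2(G/\lambda)\rceil$. Then $k_2\le cD\log_2q$, and if $k_2\le k^*$,
$$
\lambda^{-k_2}\|m^{k_2}\|\le\tfrac12\|m^0\|+\Lambda\nu .
$$
The same argument applies to every block of $k_2$ rounds. Hence $\lambda^{-k}\|m^k\|\le\|m^0\|+2\Lambda\nu$ at all multiples of $k_2$ up to $k^*$. The remaining indices are covered by at most $k_2$ applications of (a).
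\end{IEEEproof}

We can now state the main result.

\begin{theorem}\label{main}
Suppose that Assumptions 1 and 2 hold and that $(A+\mu I,B)$ is stabilizable. Then the protocol \eqref{upd}--\eqref{rec} achieves \eqref{goal}. For $\mathcal G\in\mathbb G(D,q)$ one can take $\gamma\le q^{cD}$, where $c$ depends only on $A$, $B$ and $\mu$. Moreover, $\sigma_i^k\le\alpha_i^k\le\gamma R(t_{ik})$, and if $w=\eta=0$, the coupling weights $\alpha_i^k/\sigma_i^k$ remain bounded.
\end{theorem}

\begin{IEEEproof}
Fix $t^*$ and put $R=e^{\mu t^*}R(t^*)$. By causality we may set the perturbations to zero after $t^*$. Then
\begin{equation}\label{red}
\|e(0)\|+b\le R,\qquad\|w(t)\|+\|\eta(t)\|\le Re^{-\mu t}\quad\text{for all }t,
\end{equation}
and it suffices to bound $e$, $u$ and $\alpha^k$ by $\Lambda R\lambda^k$ in round $k$. Let $O_k$ denote any term of norm at most $\Lambda R\lambda^k$. We verify (a)--(c) of Lemma \ref{key}.

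{\it Step 1: reduction to single integrators.} Shift time so that round $k$ is $[0,T]$, drop the index $k$, and let $t_i\in[0,1]$ be the starting times. Let $\chi_i$ be the indicator of $[t_i+1,t_i+T-1)$. All inputs vanish on $[0,1)$ and $[T,T+1)$. The references vary only on $[2,T-1]$, where all $\chi_i=1$ almost everywhere, and each entry of $\dot r_i$ is at most $\Theta\sigma_i$ in modulus.

Put $s_i(t)=\int_0^tu_i$. Since $\dot\xi_i=A\xi_i+B(Lu)_i+O_k$, we have $\zeta_i=(Ls)_i+O_k$. In each of the $p$ input channels, therefore,
\begin{equation}\label{chan}
\dot s_i=\chi_i\alpha_i\sat\Big(\frac{r_i-(Ls)_i+\delta_i}{\sigma_i}\Big),\qquad|\delta_i(t)|\le\bar\delta=\Lambda R\lambda^k .
\end{equation}
For $E\ge0$, let $\bar s$ solve \eqref{chan} from $\bar s(0)=0$, with $\delta_i$ replaced by $0$ and $\alpha_i$ by $\alpha_i+E$. Since $Lh=\one$ and $L\one\ge0$, the functions $\bar s\pm(\bar\delta h+Et\one)$ are a supersolution and a subsolution of \eqref{chan}. Lemma \ref{comp} gives
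\begin{equation}\label{close}
\|s-\bar s\|\le ET+O_k .
\end{equation}

{\it Step 2: the tracking error.} In one channel, let $y=r-L\bar s$ and $Y=L^{-1}|y|$, so that $Y(0)=0$. The derivative $\dot{\bar s}_i$ has the sign of $y_i$ or is zero, and it vanishes when $y_i$ does. Hence, almost everywhere,
$$
\frac{d}{dt}|y_i|\le|\dot r_i|-L_{ii}|\dot{\bar s}_i|+\sum_{j=1}^Na_{ij}|\dot{\bar s}_j| .
$$
Multiplying by $L^{-1}\ge0$ yields
\begin{equation}\label{kato}
\dot Y\le L^{-1}|\dot r|-|\dot{\bar s}|,\qquad L^{-1}|\dot r|\le\Theta m .
\end{equation}
Thus $Y\le\Theta Tm$, whatever the amplitudes are.

If $\Theta m\le\alpha+E\one$, then even $Y\le m$. Indeed, suppose that $\theta=\max_jY_j/m_j$ exceeds $1$ and is attained at $i$. Then $|y_i|=(LY)_i\ge\theta(Lm)_i>\sigma_i$, so $|\dot{\bar s}_i|=\chi_i(\alpha_i+E)$. Either $\chi_i=1$ or $\dot r=0$, and in both cases \eqref{kato} gives $\dot Y_i\le0$. So $\theta$ never rises above $1$.

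{\it Step 3: properties (a) and (b).} Let $t_i'\in[T,T+1]$ be the next starting time and $\tilde y=r-Ls$. Then
$$
z_i^{k+1}=e^{A(t_i'-t_i)}z_i^k+\int_{t_i}^Te^{A(t_i'-t)}B(\dot r_i-\dot{\tilde y}_i)\,dt+O_k .
$$
The first term and the contribution of $\dot Sz_i^k$ add up to
$$
e^{A(t_i'-t_i-T+2)}e^{(A+BK)(T-8)}e^{6A}z_i^k,
$$
whose norm is at most $\rho\|z_i^k\|\le\rho\sigma_i/\varepsilon$ by \eqref{T}. The probe contributes at most $2\beta\sigma_i$. Integrating the last part by parts, with $\tilde y_i(t_i)=0$, we get
$$
\sigma_i^{k+1}\le(2\rho+2\varepsilon\beta)\sigma_i+\varepsilon\beta\Big(\|\tilde y_i(T)\|+\int_0^T\|\tilde y_i\|\Big)+O_k .
$$
By \eqref{close}, replacing $\tilde y$ with $y$ costs at most $\Lambda E+O_k$. Bound $\|y_i\|$ by the sum over the channels and multiply by $L^{-1}$. If $Y\le\kappa m$ in all channels, with $\kappa\ge1$, the choice of $\varepsilon$ gives
$$
m^{k+1}\le(2+\kappa)\rho\,m^k+(\Lambda E+O_k)\one .
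$$
Taking $\kappa=\Theta T$ and $E=0$ proves (a). Taking $\kappa=1$ proves (b).

{\it Step 4: property (c).} Let $v$ be as in (c), and consider the first channel. We have $r\ge0$ on $[0,4]$. On $[4,6]$ we have $r=2\sigma$ and $\chi_i=1$. Let $\vartheta(t)$ equal $0$ on $[0,4]$, $t-4$ on $[4,5]$, and $1$ on $[5,6]$. On $[4,6]$ we have $r-\vartheta Lv\ge\sigma$, so $\vartheta v$ is a subsolution of the equation for $\bar s$ on $[0,6]$. By Lemma \ref{comp} and \eqref{close},
$$
s\ge v-(ET+O_k)\one\quad\text{on }[5,6].
$$
At time $t_i+5\in[5,6]$, both $g_i\ge s_i$ and $g_i\ge s_i-\zeta_i/q=(Ps)_i+O_k$ hold. Since $P\ge0$ and $\|P\|\le1$, we get $g\ge\max\{v,Pv\}-(ET+O_k)\one$. Now \eqref{upd} gives (c).

{\it Step 5: conclusion.} We have $\|m^0\|\le\Lambda R$, and (a)--(c) hold with $\nu=\Lambda R$. Lemma \ref{key} gives $m^k=O_k$, so $\sigma^k=O_k$ and $z^k=O_k$. As $|r_i|\le\Theta T\sigma_i$, the constants $\pm(\Theta Tm+\bar\delta h)$ are a supersolution and a subsolution of \eqref{chan}. Hence $s=O_k$, and so $g^k=O_k$ and $\alpha^{k+1}=O_k$. Also $\alpha^0=\sigma^0$ and $\|u_i\|\le\alpha_i^k$. Variation of constants and integration by parts bound $\xi_i(t)$ by $c(\|z_i^k\|+\sup\|Ls\|)+O_k$, so $e=O_k$ throughout the round. The last claim follows from $\sigma_i^k\ge b_i\lambda^k$.
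\end{IEEEproof}

\begin{remark}
The range of rates cannot be enlarged. If $A+\mu I$ has an uncontrollable eigenvalue with nonnegative real part, some disturbance bounded by $e^{-\mu t}$ makes $e^{\mu t}e(t)$ unbounded for every input. Note also that a persistent leader input is attenuated according to \eqref{goal}, not rejected exactly as in \cite{lv2016}.
\end{remark}

\begin{remark}
Raising and lowering a scale resembles the zooming quantizer of \cite{brockett}, and adapting a relay amplitude from the averaged input is used in \cite{utkin}. Inequality \eqref{kato} is a graph form of Kato's inequality \cite{kato}. Passing information between controllers through the plant is classical \cite{kobayashi}. What is specific here is that $L^{-1}\sigma$ grows, entry by entry, at a rate independent of the graph, so that a fixed factor $M$ lets all amplitudes catch up together.
\end{remark}

\section{Extensions to Relative Outputs and Multiple Leaders}

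Suppose now that follower $i$ measures only $z_i=C\xi_i+\eta_i$. No condition on the zeros or the relative degree is needed, provided that the timers are exact.

\begin{theorem}\label{out}
Suppose that Assumption 1 holds, that $t_{ik}=kT$, and that each follower knows its own in-degree $L_{ii}$. If $(A+\mu I,B)$ is stabilizable and $(C,A+\mu I)$ is detectable, there is a protocol designed from $A,B,C,\mu$ alone that achieves \eqref{goal} with $b=0$, and with $\gamma\le q^{cD}$ on $\mathbb G(D,q)$.
\end{theorem}

\begin{IEEEproof}
Dividing $z_i$ by $L_{ii}$ replaces $q$ by $q^2$ and multiplies the noise by at most $q$. So we may assume that $L=I-Q$ with $Q\ge0$ and $\|Q\|\le1$. The unobservable part of $e$ is a system with decay rate larger than $\mu$, driven by the remaining signals. We may thus assume that $(C,A)$ is observable and, as before, that $B\ne0$. We use \eqref{red} and $O_k$ as above.

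{\it Step 1: a pulse that leaves no trace.} Let $\pi(x)=\det(xI-A)$. Choose a row $C_1$ of $C$ and a column $B_1$ of $B$ with $C_1\operatorname{adj}(xI-A)B_1\not\equiv0$. Fix a nonzero $\phi\in C_c^\infty(0,1)$. For $0<\tau\le1$, put $\phi_\tau(t)=\tau^n\phi(t/\tau)$ and $\partial=d/dt$. The input $f_\tau=\pi(\partial)\phi_\tau$, applied through $B_1$, satisfies $|f_\tau|\le c$. It produces the state $X_\tau=\operatorname{adj}(\partial I-A)B_1\phi_\tau$, which vanishes at $0$ and $\tau$.

The function $\varphi_\tau=\pi(\partial)C_1X_\tau$ is nonzero, since a nontrivial linear differential equation with constant coefficients has no nonzero compactly supported solution. Put $\ell_\tau=\pi(-\partial)\varphi_\tau/\int\varphi_\tau^2$. Integration by parts and the Cayley--Hamilton theorem give
$$
\int_0^\tau\ell_\tau C_1X_\tau=1,\qquad\int_0^\tau\ell_\tau(t)C_1e^{At}\,dt=0 .
$$
As $\int\varphi_\tau^2$ is a Laurent polynomial in $\tau$ that is positive on $(0,1]$, we have $\int|\ell_\tau|\le c\tau^{-c}$. Suppose that every follower applies $s_if_\tau$, for a number $s_i$, and integrates the $C_1$-entry of $z_i$ against $\ell_\tau$. It then reads
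\begin{equation}\label{read}
\zeta_i=(Ls)_i+\tau^{-c}O_k,
\end{equation}
and the pulses have no effect on the final states.

{\it Step 2: the protocol.} Let $T_0=n+2$ and let $K$ be as before. Choose $T>T_0$ so that $\Phi=e^{(A+BK)(T-T_0)}e^{AT_0}$ has norm at most $\rho=\lambda/6$, where $\lambda=e^{-\mu T}$. Put $\Theta=2$, $G=1+n\|e^{AT}-\Phi\|$ and $M=2G$. Round $k$, shifted to $[0,T]$, has three parts.

On $[0,1]$ the inputs are zero. The observability Gramian gives an estimate $\hat\xi_i=\xi_i(0)+O_k$. Set $\sigma_i^k=\rho\sigma_i^{k-1}+\|\hat\xi_i\|$ and $\alpha_i^k=\sigma_i^k+Mg_i^{k-1}$, with $\sigma_i^{-1}=g_i^{-1}=0$.

Each of the next $n+1$ unit intervals serves one right-hand side $r\in\mathbf R^N$: first $\sigma^k$, then the $n$ coordinates of $\hat\xi$. Starting from $s_i=0$, run the levels $j=k+1,k,\dots,1$ in this order. Level $j$ consists of $2^j$ pulses of length $4^{-j}$, each followed by the update
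$$
s_i\leftarrow\clip_{\alpha_i}(s_i+r_i-\zeta_i),
$$
where $\clip_{\alpha_i}$ is the projection onto $[-\alpha_i,\alpha_i]$. For $r=\sigma^k$, record $g_i^k=|s_i|+|\zeta_i|$ from the last pulse. The final values of the other $n$ runs form $\hat e_i\in\mathbf R^n$.

On $[T_0,T]$, apply $u_i=Ke^{(A+BK)(t-T_0)}e^{AT_0}\hat e_i$.

{\it Step 3: the iteration.} We have $Qh=h-\one$ and $h\ge\one$. So $s\mapsto\clip_\alpha(Qs+r)$ is a contraction in the norm $\max_i|s_i|/h_i$, with a fixed point $s^*$. If $|s-s^*|\le\theta h$ and the reading errors are at most $\delta\le\theta$, then after the update
$$
|s-s^*|\le\theta(h-\one)+\delta\one\le\Big(\theta-\frac{\theta-\delta}{\|h\|}\Big)h .
$$
Fix $J\ge2$ and let $k\ge J$. Whatever the levels above $J$ produced, $|s-s^*|\le2\|\alpha^k\|h$ when level $J$ begins. By \eqref{read}, all iterates after level $J$ satisfy
\begin{equation}\label{Del}
\|s-s^*\|\le\Delta_k:=\Lambda\big(c^JR\lambda^k+e^{-2^J/\|h\|}\|\alpha^k\|\big).
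\end{equation}

Let $\bar s$ be the fixed point when $\alpha$ is replaced by $\alpha+E\one$. Iterating both maps from zero shows that $\|\bar s-s^*\|\le E$. The fixed-point equation gives $|r-L\bar s|+|\bar s|=|Q\bar s+r|\le Q|\bar s|+|r|$. Since $|r|\le\sigma^k$, it follows that
\begin{equation}\label{kato2}
L^{-1}|r-L\bar s|+|\bar s|\le m^k .
\end{equation}
If $m^k\le\alpha+E\one$, then $\bar s=L^{-1}r$. If $r=\sigma^k$ and $v$ is as in (c), then $v\le\clip_{\alpha+E\one}(Qv+r)$, so $\bar s\ge v$ by monotone iteration.

{\it Step 4: conclusion.} At the end of the round,
$$
\xi_i(T)=\Phi\hat\xi_i+(e^{AT}-\Phi)\big(\hat\xi_i-(L\hat e)_i\big)+O_k .
$$
With Step 3, this gives (a) and (b) for $k\ge J$, with $\Lambda\Delta_k$ in place of $\nu_k$. Property (c) follows from $g_i\ge\max\{s_i,(Ps)_i\}-O_k$, as in Theorem \ref{main}. By \eqref{kato2}, also $\|\alpha^{k+1}\|\le\Lambda(\|m^k\|+\|m^{k+1}\|+\Delta_k)$.

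In every round $\|L\|\le2$, $\|u\|\le c\|\alpha^k\|$, and the last pulse has length $1/4$. So $\|e(kT)\|+\|\alpha^k\|\le c^{k+1}R$, and hence $\|\alpha^k\|\le c^JR\lambda^k$ for $k\le J$. Suppose that $\|\alpha^l\|\le\Gamma R\lambda^l$ for $J\le l\le k$. Lemma \ref{key}, started at round $J$, and \eqref{Del} give
$$
\|\alpha^{k+1}\|\le\Lambda_1\big(c^J+e^{-2^J/\|h\|}\Gamma\big)R\lambda^{k+1},
$$
where $1\le\Lambda_1\le q^{cD}$ does not depend on $J$, $\Gamma$ or $k$. Take the least $J\ge2$ with $\Lambda_1e^{-2^J/\|h\|}\le1/2$, and take $\Gamma=2\Lambda_1c^J$. Then $2^J\le\Lambda$, so $\Gamma\le\Lambda$. By induction $\alpha^k=O_k$ for all $k$. This bounds $u$ and $\hat\xi$, and hence $e$.
\end{IEEEproof}

\begin{remark}
Detectability of $(C,A+\mu I)$ is necessary as well, by the argument of Remark 1 with a disturbance in the unobservable subspace. Theorem \ref{out} is mainly an existence result: its inputs obey \eqref{goal}, but its shortest pulses become shorter in every round.
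\end{remark}

\begin{remark}
Both theorems cover containment control. Suppose that there are several leaders and that each follower is reachable from one of them. Let $L_2$ be the follower-leader block of the Laplacian. Then $W=-L^{-1}L_2$ is row stochastic \cite{cao}. Summing over the leaders $j$, put $e_i=x_i-\sum_jW_{ij}x_j$ and $w_i=d_i-\sum_jW_{ij}(Bu_j+d_j)$. Then \eqref{sys} holds for the graph in which the leaders are merged, so \eqref{goal} bounds the distance to their convex hull.
\end{remark}

\section{Worst-Case Examples}

We return to the measurements \eqref{sys} and consider an arbitrary well-posed protocol. This is a deterministic causal map from $z_i$ to a locally bounded $u_i$. It may use an exact clock and the follower's own weights, and is otherwise the same for all followers and graphs. We say that it has gain $\gamma(\mathcal G)$ if, for $w=0$ and some constant $b$,
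\begin{equation}\label{weak}
\|e(t)\|+\|u(t)\|\le\gamma(\mathcal G)\Big(b+\|e(0)\|+\sup_{[0,t]}\|\eta\|\Big).
\end{equation}
This is weaker than \eqref{goal}. Let $\mathcal P_N$ be the path $0\to1\to\dots\to N$ with unit weights.

\begin{theorem}\label{low}
Suppose that $A$ has an eigenvalue with real part $\omega>0$. Then every protocol satisfies the following.
\begin{itemize}
\item[(i)] $\gamma(\mathcal G)\ge\|L^{-1}\|$, and each class $\mathbb G(D,q)$ contains a graph with $\|L^{-1}\|\ge q^D$.
\item[(ii)] If $\gamma_1=\gamma(\mathcal P_1)<\infty$ and $\kappa=\|A\|+2\gamma_1\|B\|$, then
$$
\gamma(\mathcal P_N)\ge c_0\Big(\frac{2^{N-1}}{1+\gamma_1}\Big)^{\omega/\kappa}-1,
$$
where $c_0\in(0,1]$ depends only on $A$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
Choose a real solution of $\dot\phi=A\phi$ with $\|\phi(0)\|=1$ and $\|\phi(t)\|\ge c_0e^{\omega t}$ for $t\ge0$.

(i) Let $e^\circ$ be the response, from $e(0)=0$, to the inputs that the protocol produces when $z\equiv0$. For any $R>0$, the pair $e_i=e_i^\circ+Rh_i\phi$, $\eta_i=-(Le^\circ)_i-R\phi$ is a closed-loop solution with $z\equiv0$. Letting $R\to\infty$ in \eqref{weak} gives
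$$
\|h\|\|\phi(t)\|\le\gamma(\mathcal G)\Big(\|h\|+\sup_{[0,t]}\|\phi\|\Big).
$$
Letting $t\to\infty$ through times at which $\|\phi\|$ attains its running maximum gives $\gamma(\mathcal G)\ge\|h\|$.

For the example, take $D$ followers with $a_{i,i-1}=1/q$ for $1\le i\le D$ and $a_{i,i+1}=1$ for $1\le i<D$. With $h_0=0$, the equation $Lh=\one$ reads $h_D-h_{D-1}=q$ and $h_i-h_{i-1}=q(1+h_{i+1}-h_i)$. Hence $h_1\ge q^D$.

(ii) We have $B\ne0$, since $\gamma_1<\infty$. Take $\eta=0$ and $e_i(0)=R\phi(0)$ for all $i$, and put $\tilde e_i=e_i-R\phi$. For $i\ge2$, the pair $(\tilde e_i,u_i)$ is a closed-loop solution on $\mathcal P_1$ with zero initial error and noise $-\tilde e_{i-1}$. So
$$
\|u_i(t)\|\le\gamma_1\Big(b+\sup_{[0,t]}\|\tilde e_{i-1}\|\Big).
$$
Let $V_i=\sup_te^{-\kappa t}\|\tilde e_i(t)\|$. Variation of constants gives $V_i\le(b+V_{i-1})/2$, while $V_1\le\gamma_1(b+R)+R$. Hence $V_N\le b+2^{1-N}V_1$.

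We may assume that $2^{N-1}\ge1+\gamma_1$, since the claim is otherwise trivial. Choose $t$ with $e^{\kappa t}=2^{N-1}/(1+\gamma_1)$. Then $\|\tilde e_N(t)\|\le R+O(1)$ as $R\to\infty$, so $\|e_N(t)\|\ge(c_0e^{\omega t}-1)R-O(1)$. The claim follows from \eqref{weak}.
\end{IEEEproof}

\begin{remark}
By Theorems \ref{main} and \ref{low}(i), the best gain that can be guaranteed on $\mathbb G(D,q)$ for unstable agents lies between $q^D$ and $q^{cD}$. Part (ii) shows the cost of being fully distributed. On $\mathcal P_N$ we have $L+L^T\succeq4(N+1)^{-2}I$. Let $X\succ0$ solve $A^TX+XA-XBB^TX+I=0$. The Lyapunov function $\sum_ie_i^TXe_i$ then shows that $u_i=-(N+1)^2B^TXz_i$, which uses $N$, has a gain polynomial in $N$. Any single protocol for all paths has an exponential gain, and Theorem \ref{main} attains this order. The proof of (ii) is a finite-propagation argument in the style of \cite{lieb}. For related limitations in strings of agents, see \cite{pates,farnam}.
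\end{remark}

\section{Conclusion}

We have shown that linear agents on an unknown directed graph can be given the robustness of a well-tuned linear loop. One protocol yields exponential consensus and a linear gain from disturbances, leader input and measurement noise to errors and inputs. It exists for every stabilizable agent, and for every stabilizable and detectable agent when only outputs are measured. For unstable agents, the worst-case gain is determined up to the constant in the exponent.

The timers keep the probes of different followers from cancelling. We have not been able to remove them, and it remains open whether a time-invariant protocol with arbitrarily initialized controllers can achieve \eqref{goal}. It is also open whether Theorem \ref{out} holds with bounded bandwidth.

\begin{thebibliography}{99}

\bibitem{li2010}
Z.~Li, Z.~Duan, G.~Chen, and L.~Huang, ``Consensus of multiagent systems and synchronization of complex networks: A unified viewpoint,'' {\em IEEE Trans. Circuits Syst. I}, vol.~57, no.~1, pp.~213--224, 2010.

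\bibitem{li2013}
Z.~Li, W.~Ren, X.~Liu, and M.~Fu, ``Consensus of multi-agent systems with general linear and Lipschitz nonlinear dynamics using distributed adaptive protocols,'' {\em IEEE Trans. Autom. Control}, vol.~58, no.~7, pp.~1786--1791, 2013.

\bibitem{li2015}
Z.~Li, G.~Wen, Z.~Duan, and W.~Ren, ``Designing fully distributed consensus protocols for linear multi-agent systems with directed graphs,'' {\em IEEE Trans. Autom. Control}, vol.~60, no.~4, pp.~1152--1157, 2015; arXiv:1312.7377.

\bibitem{liduan}
Z.~Li and Z.~Duan, ``Distributed adaptive consensus protocols for linear multi-agent systems with directed graphs and external disturbances,'' arXiv:1410.7496, 2014.

\bibitem{lv2015}
Y.~Lv, Z.~Li, Z.~Duan, and G.~Feng, ``Novel distributed robust adaptive consensus protocols for linear multi-agent systems with directed graphs and external disturbances,'' arXiv:1511.01331, 2015.

\bibitem{lv2016}
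Y.~Lv, Z.~Li, Z.~Duan, and J.~Chen, ``Distributed adaptive output feedback consensus protocols for linear systems on directed graphs with a leader of bounded input,'' {\em Automatica}, vol.~74, pp.~308--314, 2016.

\bibitem{hou}
X.~Hou, X.~Zong, and Y.~He, ``Fully distributed consensus control for stochastic multi-agent systems under undirected and directed topologies,'' arXiv:2603.13862, 2026.

\bibitem{stoorvogel}
A.~A.~Stoorvogel, A.~Saberi, and D.~Nojavanzadeh, ``Scale-free $\delta$-level coherent output synchronization of multi-agent systems with adaptive protocols and bounded disturbances,'' arXiv:2602.10523, 2026.

\bibitem{shahab}
M.~T.~Shahab and D.~E.~Miller, ``Model reference adaptive control with linear-like closed-loop behavior,'' arXiv:2109.10611, 2021.

\bibitem{brockett}
R.~W.~Brockett and D.~Liberzon, ``Quantized feedback stabilization of linear systems,'' {\em IEEE Trans. Autom. Control}, vol.~45, no.~7, pp.~1279--1289, 2000.

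\bibitem{utkin}
V.~I.~Utkin and A.~S.~Poznyak, ``Adaptive sliding mode control with application to super-twist algorithm: Equivalent control method,'' {\em Automatica}, vol.~49, no.~1, pp.~39--47, 2013.

\bibitem{kato}
T.~Kato, ``Schr\"odinger operators with singular potentials,'' {\em Israel J. Math.}, vol.~13, pp.~135--148, 1972.

\bibitem{kobayashi}
H.~Kobayashi, H.~Hanafusa, and T.~Yoshikawa, ``Controllability under decentralized information structure,'' {\em IEEE Trans. Autom. Control}, vol.~23, no.~2, pp.~182--188, 1978.

\bibitem{cao}
Y.~Cao, W.~Ren, and M.~Egerstedt, ``Distributed containment control with multiple stationary or dynamic leaders in fixed and switching directed networks,'' {\em Automatica}, vol.~48, no.~8, pp.~1586--1597, 2012.

\bibitem{lieb}
E.~H.~Lieb and D.~W.~Robinson, ``The finite group velocity of quantum spin systems,'' {\em Commun. Math. Phys.}, vol.~28, pp.~251--257, 1972.

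\bibitem{pates}
R.~Pates and K.~Yamamoto, ``Sensitivity function trade-offs for networks with a string topology,'' arXiv:1809.07230, 2018.

\bibitem{farnam}
A.~Farnam and A.~Sarlette, ``Towards a comprehensive impossibility result for string stability,'' arXiv:1804.04858, 2018.

\end{thebibliography}
\end{document}
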